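\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\bk}{\mathbf k}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[The threshold for infinite spin]{The sharp threshold for infinite spin of parabolic solutions in the $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yu showed that a subsystem of the $n$-body problem has no infinite spin when all of its mutual distances grow like $t^{2/3}$. We study parabolic subsystems whose members are clusters of diameter $O(\ep(t)t^{2/3})$, with arbitrary internal motion. If $\int^\infty\ep^2\,dt/t<\infty$, the rescaled configuration of the clusters converges to a single central configuration, in every dimension and with no isolation assumption. This condition is optimal. For every slowly varying $\ep$ with divergent integral, we construct a solution of the planar five-body problem in which one body escapes parabolically from a cluster of that size and winds around it infinitely many times.
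\end{abstract}

\maketitle

\section{Introduction}

Let $n$ masses $m_i>0$ move in $\rr^d$, $d\ge2$, according to
\begin{equation}\label{eq;n-body}
m_i\ddot q_i=\nabla_iU(q),\qquad U(q)=\sum_{i<j}\frac{m_im_j}{r_{ij}},\quad r_{ij}=|q_i-q_j|.
\end{equation}
The study of the motion as $t\to\infty$ goes back to Chazy \cite{Ch22} for $n=3$. For general $n$, the basic result is due to Marchal and Saari \cite[Corollary 1]{MS76}; see also \cite{Sr71}.

\begin{theorem}\label{thm;MS}
If a solution of \eqref{eq;n-body} exists for all large $t$, then either $\max r_{ij}/t\to\infty$, or there are constant vectors $A_i$ with $q_i=A_it+O(t^{2/3})$ for every $i$.
\end{theorem}

Bodies with the same $A_i$ form a subsystem of size $O(t^{2/3})$. Some of them may stay much closer together than $t^{2/3}$, as already happens in the parabolic-elliptic motions of three bodies. What separates parabolically is then a collection of clusters. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$.

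\begin{definition}\label{df;para}
Let $\bk\subset\{1,\dots,n\}$ be the disjoint union of $\nu\ge2$ nonempty clusters $\bk_\alpha$, with total masses $M_\alpha$ and centers of mass $c_\alpha$. Let $\ep(t)>0$ be nonincreasing and tend to $0$. A solution is \emph{cluster-parabolic of width $\ep$} if, as $t\to\infty$,
$$
\begin{cases}
|c_\alpha-c_\beta|\asymp t^{2/3}, & \alpha\ne\beta;\\
r_{ij}\lesssim \ep\,t^{2/3}, & i,j\text{ in the same cluster};\\
r_{ij}\gtrsim \ep^{-2/3}t^{2/3}, & i\in\bk,\ j\notin\bk.
\end{cases}
$$
Its \emph{rescaled configuration} is $y=t^{-2/3}(c_\alpha-c_\bk)_{\alpha}$, where $c_\bk$ is the center of mass of $\bk$.
\end{definition}

The $\bk$-parabolic solutions of Wang and Yu \cite{WY25,WY26} are the case in which every cluster is a single body and $\ep=t^{-1/2}$.

A \emph{central configuration}, or CC, of the masses $M_\alpha$ is a configuration $y$ centered at the origin whose Newtonian acceleration is a negative multiple of $y$. Every rotation of a CC is a CC. So even if the shape of $y(t)$ converges to that of a CC, its orientation might fail to converge. This is the \emph{problem of infinite spin}.

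For planar total collisions, Moeckel and Montgomery \cite{MM25} excluded infinite spin when the limiting CC is isolated up to rotations. Under the same assumption this was extended to partial collisions in \cite{GSZ24,WY25}, to planar $\bk$-parabolic solutions in \cite{WY25}, and to total collisions in higher dimensions, with some restrictions, in \cite{PZ26,YZ26}. The strongest result is that of Wang and Yu \cite{WY26}: there is no infinite spin for any collision or $\bk$-parabolic solution, in any dimension and without the isolation assumption. With \cite{MS76}, this settles the solutions whose mutual distances all tend to infinity; see \cite{Wu26}. These results do not cover parabolic subsystems containing a cluster of two or more bodies.

We determine how large the clusters may be.

\begin{theorem}\label{thm;no-spin}
Let $q(t)$ be cluster-parabolic of width $\ep$, and suppose
\begin{equation}\label{eq;Dini}
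\int^\infty\ep(t)^2\,\frac{dt}{t}<\infty.
\end{equation}
Then the curve $y(t)$ has finite length and converges to a CC of the masses $M_\alpha$. In particular there is no infinite spin.
\end{theorem}

One might expect that \eqref{eq;Dini} can be dropped, since the clusters shrink to points in the rescaled picture. Our main result is that it cannot even be weakened. Call $\ep$ \emph{slowly varying} if it is $C^1$ and $t\dot\ep/\ep\to0$.

\begin{theorem}\label{thm;spin}
There are masses $m_1,\dots,m_5>0$ with the following property. For every slowly varying $\ep$ decreasing to $0$, the five-body problem in $\rr^2=\cc$ has a collision-free solution on some $[t_0,\infty)$ such that
$$
r_{ij}\lesssim\ep\,t^{2/3}\quad(i,j\le4),\qquad q_5-c=\big(b+O(\ep)\big)\,t^{2/3}e^{i\theta(t)},\qquad -\dot\theta\asymp\frac{\ep^2}{t}.
$$
Here $c$ is the center of mass of the first four bodies and $b^3=27/2$.
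\end{theorem}

If \eqref{eq;Dini} fails, then $\theta\to-\infty$, and the limit set of $y$ is a whole circle of CCs of two masses. For instance $\ep=(\log t)^{-1/2}$ gives $-\theta\asymp\log\log t$. We know of no earlier example of infinite spin for the Newtonian potential. The two theorems together give the following.

\begin{cor}\label{cor;sharp}
Let $d\ge2$, and let $\ep$ be slowly varying and decrease to $0$. The rescaled configuration converges for all cluster-parabolic solutions of width $\ep$ in $\rr^d$ (for all $n$ and all masses) if and only if \eqref{eq;Dini} holds.
\end{cor}

We also obtain the next term in Theorem \ref{thm;MS}.

\begin{cor}\label{cor;MS}
Suppose $q_i=A_it+O(t^{2/3})$ for all $i$, and let $\ep$ be nonincreasing and satisfy \eqref{eq;Dini}. If every pair satisfies either $r_{ij}\gtrsim t^{2/3}$ or $r_{ij}\lesssim\ep t^{2/3}$, then there are constant vectors $B_i$ with
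$$q_i=A_it+B_it^{2/3}+o(t^{2/3}).$$
\end{cor}

\begin{remark}
By Theorem \ref{thm;spin}, this expansion can fail even though every ratio $r_{ij}/t^{2/3}$ converges. Our example has five bodies and special masses. We do not decide whether fewer bodies, or arbitrary masses, would do.
\end{remark}

The proof of Theorem \ref{thm;no-spin} uses the \L ojasiewicz inequality, as in \cite{MM25}, and the Lyapunov function of Haraux and Jendoubi \cite{HJ98}, as in \cite{WY26}. The perturbation in \cite{WY26} decays exponentially in $\log t$, whereas ours only has an integrable monotone bound. For gradient systems with slowly decaying forcing, compare \cite{HT01,CJ03}.

The solution in Theorem \ref{thm;spin} contains an oscillatory triple, in the tradition of Sitnikov \cite{Si60} and Alekseev \cite{Al68}. Its two light bodies have close encounters, as in Poincar\'e's solutions of the second species; see \cite{BN13}, and \cite{GLS25} for oscillatory solutions of this kind in the restricted problem. The solution is found by a topological argument related to the windows and covering relations of \cite{Mk07,ZG04}. No result of these papers is assumed.

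\section{Coordinates and equations of motion}\label{sec;eq}

\subsection{The clusters}
Give the space $\{y:\sum M_\alpha y_\alpha=0\}$ the mass metric $|y|^2=\sum M_\alpha|y_\alpha|^2$, and set
$$V(y)=\sum_{\alpha<\beta}\frac{M_\alpha M_\beta}{|y_\alpha-y_\beta|},\qquad W(y)=V(y)+\frac{|y|^2}9.$$
Critical points of $W$ are CCs. A prime on a function of time denotes the derivative with respect to $\tau=\log t$, unless stated otherwise.

\begin{lemma}\label{lem;cluster}
For a cluster-parabolic solution of width $\ep$,
\begin{equation}\label{eq;y}
y''+\tfrac13y'=\nabla W(y)+O(\ep^2).
\end{equation}
\end{lemma}

\begin{proof}
Expand the force between two clusters about $c_\alpha-c_\beta$. The linear terms cancel because $\sum_{i\in\bk_\alpha}m_i(q_i-c_\alpha)=0$. The remainder is $O(\ep^2t^{4/3}\cdot t^{-8/3})$. On the convex hull of the subsystem, the field of the bodies outside $\bk$ has Lipschitz constant $O(\ep^2t^{-2})$. Hence $z=t^{2/3}y$ satisfies $\ddot z=\nabla V(z)+O(\ep^2t^{-4/3})$. Finally, $\ddot z=t^{-4/3}(y''+\frac13y'-\frac29y)$.
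\end{proof}

\subsection{Osculating elements}
Write $u\wedge v=\operatorname{Im}(\bar uv)$ for $u,v\in\cc$. Suppose $\ddot z=-\mu z/|z|^3+F$. The energy, angular momentum and \emph{axis vector} of $z$ are
$$h=\tfrac12|\dot z|^2-\frac{\mu}{|z|},\qquad L=z\wedge\dot z,\qquad A=\frac z{|z|}+\frac{iL\dot z}{\mu}.$$
Thus $-A$ is the Laplace vector, and $|A|=(1+2hL^2/\mu^2)^{1/2}$ is the eccentricity. We have
\begin{equation}\label{eq;var}
\dot h=\langle\dot z,F\rangle,\qquad \dot L=z\wedge F,\qquad \dot A=\frac i\mu\big((z\wedge F)\dot z+LF\big).
\end{equation}
For $L>0$, the true anomaly $f$ is given by $z/|z|=-e^{if}A/|A|$, and
$$|z|=\frac{L^2}{\mu(1+|A|\cos f)},\qquad \frac{d|z|}{dt}=\frac{\mu|A|}{L}\sin f.$$
If $h=-\mu/2a<0$, the mean anomaly is $M=u-\langle z,\dot z\rangle/\sqrt{\mu a}$, where $|A|e^{iu}=1-|z|/a+i\langle z,\dot z\rangle/\sqrt{\mu a}$. Differentiating and using $|\dot z|^2\le2\mu/|z|$, we get
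\begin{equation}\label{eq;mean}
\dot M=\sqrt{\mu/a^3}+O(\sqrt a\,|F|)\qquad\text{if }|A|\ge\tfrac12\text{ and }\mu\asymp1.
\end{equation}

\subsection{The five-body problem}\label{sec;five}
For a small $m>0$, take
$$m_1=1-m-\kappa m,\quad m_2=m,\quad m_3=\kappa m,\quad m_4=m_5=1,\qquad \kappa=\frac{7}{\sqrt{60}\cos\frac\pi8}.$$
We call bodies $1,2,3$ the \emph{star}, the \emph{planet} and the \emph{comet}. Let $w,s,x,X$ be the Jacobi vectors, that is, the positions of bodies $2,3,4,5$ relative to the center of mass of the preceding bodies. Their reduced masses are $m_w\asymp m$, $m_s\asymp m$, $\frac12$ and $\frac23$. Their Kepler parameters $\mu$ are $m_1+m_2$, $1$, $2$ and $3$. Put $r=|x|$ and $X=Re^{i\theta}$. The elements are named as follows.
\begin{itemize}
\item For $w$: energy $h$, angular momentum $J$, axis vector $A$, mean anomaly $\varphi$.
\item For $s$: energy $E$, angular momentum $G$, argument $\alpha$ of the axis vector.
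\item For $x$: semimajor axis $a$, angular momentum $L$, argument $\varpi$ of the axis vector, anomalies $f$ and $M$.
\end{itemize}

Fix $\ep$ as in Theorem \ref{thm;spin}. Note that $t^\gamma\ep\to\infty$ for every $\gamma>0$. We shall choose small constants $\dl_1\gg\dl_2\gg\dl_3\gg\dl_4\gg m$, each in terms of the previous ones and independently of $\ep$. Then we choose small constants $\dl$ and $\psi_0$, and finally a large initial time $t_0$. The symbol $o(1)$ denotes a quantity tending to $0$ as $t_0\to\infty$, uniformly for $t\ge t_0$ and over the solutions considered. Constants in $O$-terms displaying $m$ or $\dl_i$ are absolute. Those in front of powers of $t$, $\ep$, $r$ or $R$ may depend on all parameters except $t_0$.

Our solutions will satisfy $|w|\le\frac52$, $|s|\lesssim\ep^5t^{2/3}$ and
\begin{equation}\label{eq;B}
\ep^4t^{2/3}\lesssim r\lesssim\ep t^{2/3},\qquad R\asymp t^{2/3},\qquad |\dot x|\lesssim r^{-1/2},\qquad|\dot X|\lesssim t^{-1/3}.
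\end{equation}
Let $\cT_zv=|z|^{-3}(3\langle v,z\rangle z/|z|^2-v)$ be the tidal field of a unit mass at $z$, so that
\begin{equation}\label{eq;torque}
v\wedge\cT_zv=\tfrac32|v|^2|z|^{-3}\sin2(\arg z-\arg v).
\end{equation}
Taylor expansion of \eqref{eq;n-body} gives
\begin{align}
\ddot w&=-(m_1+m_2)w/|w|^3+O(m|s|^{-3})+O(r^{-3})&&(|s|\ge3),\label{eq;w}\\
\ddot s&=-s/|s|^3+O(m|s|^{-4})+\cT_xs+o(1)|s|r^{-3}&&(|s|\ge3),\label{eq;s}\\
\ddot x&=-2x/r^3+F_0+\cT_Xx+O(\ep rR^{-3}),\label{eq;x}\\
\ddot X&=-3X/R^3+O(\ep^2R^{-2}).\label{eq;X}
\end{align}
Here $F_0$ is the field of the quadrupole and higher moments of the triple:
\begin{equation}\label{eq;F0}
F_0=m_s\nabla_x\Big(\frac{3\langle s,x\rangle^2}{r^5}-\frac{|s|^2}{r^3}\Big)+O\big(r^{-4}+|s|^3r^{-5}\big).
\end{equation}
When $s\perp x$, the first term equals $3m_s|s|^2x/r^5$ and points outward.

We fix the total energy to be $m_wh_\infty$, where $h_\infty=-\frac12(m_1+m_2)^{2/3}$ is the value of $h$ with mean motion $1$. By \eqref{eq;B}, the terms of the energy involving bodies $4$ and $5$ are $O(t^{-1/2})$. So for $|s|\ge3$,
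\begin{equation}\label{eq;energy}
h=h_\infty-\frac{m_s}{m_w}E+O(m|s|^{-3})+O(t^{-1/2}).
\end{equation}

\section{No infinite spin for narrow clusters}\label{sec;no-spin}

\begin{proof}[Proof of Theorem \ref{thm;no-spin}]
Let $g(\tau)=\ep(e^\tau)^2$, which is nonincreasing and integrable, and let $\Gamma(\tau)=\int_\tau^\infty g^2$. By Definition \ref{df;para}, $y$ stays in a compact set on which $W$ is analytic. By \eqref{eq;y}, $y'$ and $y''$ are bounded. Set
$$N^2=|y'|^2+|\nabla W(y)|^2,\qquad H=\tfrac12|y'|^2-W(y)-\lambda\langle\nabla W(y),y'\rangle.$$
For a small $\lambda>0$, \eqref{eq;y} and Young's inequality give
\begin{align*}
H'&=-\tfrac13|y'|^2-\lambda|\nabla W|^2-\lambda D^2W(y',y')+\tfrac\lambda3\langle\nabla W,y'\rangle+O(gN)\\
&\le-cN^2+Cg^2
\end{align*}
with constants $c,C>0$. Since $H$ is bounded, it has a limit $H_\infty$, and $\int^\infty N^2<\infty$. As $N^2$ is Lipschitz, $N\to0$. So the limit set of $y$ is a compact set of critical points of $W$, on which $W=-H_\infty$.

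The \L ojasiewicz inequality \cite{Lj65} states that $|W-W(p)|^\vartheta\lesssim|\nabla W|$ near a critical point $p$ of an analytic function $W$, for some $\vartheta\in(\frac12,1)$. Covering the limit set by finitely many such neighborhoods, we get $|H-H_\infty|\lesssim N^{1/\vartheta}$ for one such $\vartheta$ and all large $\tau$.

The function $\Phi=H-H_\infty+C\Gamma$ satisfies $\Phi'\le-cN^2$ and decreases to $0$. Wherever $\Phi\ge2C\Gamma$, we have $\Phi\lesssim N^{1/\vartheta}$, and hence $-\Phi'\gtrsim\Phi^{2\vartheta}$. If this is the case on all of $[\tau/2,\tau]$, then $\Phi(\tau)\lesssim\tau^{-1-\gamma}$, where $1+\gamma=1/(2\vartheta-1)>1$. Otherwise $\Phi(\tau)\le2C\Gamma(\tau/2)$ by monotonicity. In both cases
$$\int_\tau^\infty N^2\lesssim\Phi(\tau)\lesssim\tau^{-1-\gamma}+\Gamma(\tau/2).$$
Since $g$ is nonincreasing, $\Gamma(2^{j-1})^{1/2}\le\sum_{i\ge j-1}2^{i/2}g(2^i)$. By the Cauchy--Schwarz inequality, summing over large $j$,
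\begin{align*}
\sum_j\int_{2^j}^{2^{j+1}}|y'|\,d\tau&\lesssim\sum_j2^{-j\gamma/2}+\sum_j2^{j/2}\sum_{i\ge j-1}2^{i/2}g(2^i)\\
&\lesssim1+\sum_i2^ig(2^i)<\infty.
\end{align*}
So $y$ has finite length, and its limit is a critical point of $W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor;MS}]
We may assume $\ep\ge t^{-1/2}$. Let $\bk$ be the set of all bodies with one given value $A$ of $A_i$. The other bodies are at distance $\gtrsim t$. Hence $\ddot c_\bk=O(t^{-2})$ and $c_\bk=At+O(\log t)$. The equivalence relation $r_{ij}\lesssim\ep t^{2/3}$ divides $\bk$ into clusters. If there is only one, take $B_i=0$ for $i\in\bk$. Otherwise Theorem \ref{thm;no-spin} applies.
\end{proof}

\section{Infinite spin in the planar five-body problem}\label{sec;spin}

The mechanism is as follows. Body $4$ moves on a thin ellipse with $a\approx\ep t^{2/3}$, whose axis is oblique to the direction of body $5$. The tidal torque builds up an angular momentum $L\asymp\ep^2t^{1/3}$, and body $5$ acquires the opposite amount. This gives $-\dot\theta\asymp\ep^2/t$.

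For this to continue, the ellipse must grow and its axis must turn. The comet takes care of both. Each time body $4$ passes its pericenter, the comet makes a long excursion perpendicular to $x$, and \eqref{eq;F0} gives body $4$ an outward impulse. The energy comes from the planet, which the comet meets between excursions.

\subsection{A shooting lemma}
Let $\Lambda$ be compact and $u:\Lambda\to[-1,1]^5$ continuous. A \emph{test} is a continuous map $v:\Lambda\to\rr^5$ such that, for some signs $\sigma_1,\dots,\sigma_5$,
$$u^i(\lambda)=\pm1\quad\Longrightarrow\quad\pm\sigma_iv^i(\lambda)\ge1.$$
The points of $\Lambda'=v^{-1}([-1,1]^5)$ \emph{pass} the test, and $(\Lambda',v)$ then replaces $(\Lambda,u)$. Components of $v$ that are not specified are those of $u$.

\begin{lemma}\label{lem;shoot}
Start with $\Lambda_0=[-1,1]^5$ and $u_0=\mathrm{id}$. For any infinite sequence of tests, some point passes all of them.
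\end{lemma}

\begin{proof}
Let $u_j:\Lambda_{j-1}\to\rr^5$ be the tests. Changing the signs of components, we may assume that all $\sigma_i=1$. By compactness, it suffices to exclude that $\Lambda_N=\emptyset$ for some $N$.

Suppose it is. Let $C_i^\pm$ be the set of $\lambda$ such that $u_j(\lambda)$ is defined and $\pm u_j^i(\lambda)\ge1$ for some $j\le N$. These sets are closed and cover the cube, and $C_i^\pm$ contains the face $\lambda^i=\pm1$. Once $\pm u_j^i(\lambda)\ge1$, this persists for as long as $u_j(\lambda)$ is defined. So $C_i^+\cap C_i^-=\emptyset$. By the Poincar\'e--Miranda theorem, the five functions $\operatorname{dist}(\cdot,C_i^-)-\operatorname{dist}(\cdot,C_i^+)$ have a common zero. This point lies in some $C_i^\pm$, hence in both $C_i^+$ and $C_i^-$, a contradiction.
\end{proof}

\subsection{A collision chain}
In the limit $m\to0$, the planet and the comet move on Kepler orbits with $\mu=1$ and may collide elastically, with mass ratio $1:\kappa$. We use Levi-Civita coordinates, in which the position is $Q^2$, the velocity is $P/\bar Q$, and $dt=2|Q|^2d\sigma$. An orbit of energy $h$ satisfies
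$$\frac{dQ}{d\sigma}=P,\qquad\frac{dP}{d\sigma}=2hQ,\qquad|P|^2-2h|Q|^2=2.$$
Its angular momentum is $Q\wedge P$ and its axis vector is $\frac12P^2-hQ^2$.

The \emph{reference chain} has a collision at $Q=1/\sqrt{15}$, where the values of $P$ for the planet and the comet jump as follows:
\begin{equation}\label{eq;chain}
P_p:\ \frac{7-3i}{\sqrt{30}}\ \mapsto\ \frac{-7-3i}{\sqrt{30}},\qquad\quad P_c:\ -\sqrt2\,e^{-i\pi/8}\ \mapsto\ \sqrt2\,e^{i\pi/8}.
\end{equation}
Momentum is conserved by the choice of $\kappa$. Before and after the collision,
$$h=-\tfrac12,\qquad E=0,\qquad J=-1/\sqrt{50},\qquad G=G_*:=\sqrt{2/15}\,\sin\tfrac\pi8.$$
The angle $\alpha$ jumps from $-\pi/4$ to $\pi/4$, and $A$ jumps from $A_*:=\frac7{10}(1-i)$ to $iA_*$. So both axes turn by $\pi/2$.

After the collision the comet moves outward and the planet inward. Since $G_*^2<J^2$ and $E>h$, the comet has the larger radial speed at any given radius. Hence it stays strictly farther from the star than the planet. The same holds backward in time, so there is no other collision.

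An \emph{entry} (resp.\ \emph{exit}) is a time at which $|s|=3$ and $|s|$ is decreasing (resp.\ increasing). Let $\varphi_*$ and $\varphi_+$ be the values of $\varphi$ at the entry and the exit of the reference chain. Entry states near the reference one have coordinates $(\varphi,G,E,\alpha,A,h)$.

Let $\xi$ be the position of the comet relative to the planet, and let $\beta$ be the value of $\xi\wedge\dot\xi$ at their closest approach. This is a smooth function of the entry state, and it vanishes exactly when there is a collision. We parametrize elastic collisions by the number $B$ for which $\dot\xi$ turns through the angle $\gamma$ with
\begin{equation}\label{eq;defl}
\tan\frac\gamma2=\frac{1+\kappa}{|\dot\xi|\,B}.
\end{equation}
In \eqref{eq;chain} both components of $\dot\xi$ are nonzero and only the first changes sign. So $\gamma\ne0,\pm\pi$, and the reference value $B_*$ is finite and nonzero. Elements after the collision are marked by a hat.

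\begin{lemma}\label{lem;chain}
At the reference chain the following hold.
\begin{enumerate}
\item[(a)] $\partial\beta/\partial\varphi\ne0$. So on $\{\beta=0\}$ the exit state is a smooth function of $(G,B,E,\alpha,A,h)$.
\item[(b)] $\partial\hat E/\partial B\ne0$, and $\partial(\hat E,\hat\alpha)/\partial(G,B)$ is invertible.
\item[(c)] Fix $E=0$, $\alpha=-\pi/4$, $h=-\frac12$, and determine $(G,B)$ by $\hat E=0$, $\hat\alpha=\pi/4$. Then $A_*$ is a hyperbolic fixed point of the map $\Psi:A\mapsto-i\hat A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $7\tan\frac\pi8\ne3$, the velocities $v_p,v_c$ of the two bodies are not parallel, either before or after the collision.

(a). We have $\partial\beta/\partial\varphi=-v_p\wedge(v_c-v_p)\ne0$.

(b). The derivative of $\hat E$ with respect to $\gamma$ is a nonzero multiple of $\hat v_p\wedge\hat v_c$, which proves the first claim. For the second, write $Q=Q_1+iQ_2$ and $P_p=P_1+iP_2$. The incoming $P_c$ is fixed by $E=0$ and $\alpha$. So $G=Q\wedge P_c$ is a regular parameter for the collision point on the planet's orbit, because $P_p\wedge P_c\ne0$.

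Take a variation of $(G,B)$ that keeps $(\hat E,\hat\alpha)$ fixed to first order. It keeps $\hat P_c$ fixed, and hence also $\hat P_p-P_p=-14/\sqrt{30}$. By conservation of energy it preserves $|\hat P_p|^2-|P_p|^2$, so it keeps $P_1$ fixed. As $dP_1/d\sigma=-Q_1\neq0$, the collision point does not move. Thus the variation of $G$ vanishes, and then so does that of $B$.

(c). The required collision takes place where $P_1=7/\sqrt{30}$, and it reverses $P_1$. Put $Z_l=Q_l+iP_l$ and $A=A_1+iA_2$. Then $|Z_1|^2=1+A_1$ and $\bar Z_1Z_2=A_2+iJ$. The collision replaces $Z_1$ by $\bar Z_1$. So it preserves $A_1$ and multiplies $A_2+iJ$ by $e^{2i\chi}$, where $\chi=\arg Z_1\in(0,\frac\pi2)$. Therefore
$$\Psi(A_1,A_2)=(A_2\cos2\chi-J\sin2\chi,\ -A_1),$$
where $\sin\chi=7/\sqrt{30(1+A_1)}$ and $J=-\sqrt{1-A_1^2-A_2^2}$. At $A_*$ we have $\cos2\chi=-\frac{47}{51}$ and $\sin2\chi=\frac{14\sqrt2}{51}$, and
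$$D\Psi(A_*)=\begin{pmatrix}-\frac{98}{51}-\frac7{17}&1\\-1&0\end{pmatrix}.$$
This matrix has determinant $1$ and trace $-\frac73$.
\end{proof}

Let $(A^u,A^s)$ be the coordinates of $A-A_*$ in an eigenbasis of $D\Psi(A_*)$, with $A^u$ the expanding one.

\subsection{The construction}
We return to the five-body problem and consider successive exits $t_0<t_1<\cdots$. At $t_j$ we measure $\alpha$ and $A$ in the frame rotated by
$$\omega_j=\arg x(t_j)+\frac{3\pi}4+\frac{j\pi}2.$$
In this frame the direction $-\pi/4$ is perpendicular to $x(t_j)$ for even $j$, and parallel to the line of $x(t_j)$ for odd $j$. Set
\begin{equation}\label{eq;u123}
u^1=E/\dl_4,\qquad u^2=(\alpha+\pi/4)/\dl_4,\qquad u^3=A^u/\dl_3.
\end{equation}
The exit is \emph{admissible} if these numbers lie in $[-1,1]$, and $|A^s|\le\dl_3$, $J<0$, $|G|\le1$, and $|\varphi-\varphi_+|\le1$ for a suitable lift of $\varphi$.

\begin{proposition}\label{prop;cycle}
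Consider a compact continuous family of solutions with admissible exits at times $t_j$. Let $D\in2\pi\zz$ satisfy $\frac12t_j^{9/10}\le D\lesssim\ep^{15/2}t_j$. One can follow the solutions beyond $t_j$ and apply six tests, changing only $u^1,u^2,u^3$, so that the following hold for as long as \eqref{eq;B} holds.
\begin{enumerate}
\item[(a)] Each solution is followed for a time at most $4D$, without collision, and
$$|w|\le\tfrac52,\qquad|J|\lesssim1,\qquad|s|\lesssim D^{2/3},\qquad|G|\lesssim1+D^{7/3}r^{-3}.$$
\item[(b)] A solution passing the tests has an admissible next exit at a time $t_{j+1}=t_j+D(1+O(t^{-1/2}))$, continuous in the parameter. The new $u^1,u^2,u^3$ are given by \eqref{eq;u123} at $t_{j+1}$.
\item[(c)] For such a solution, with integrals over $[t_j,t_{j+1}]$ and absolute constants,
$$\int|s|^2dt\asymp D^{7/3},\qquad\int|s|^2\Big|\frac s{|s|}-e^{i(\omega_j-\pi/4)}\Big|\,dt\lesssim\dl_4D^{7/3}.$$
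\end{enumerate}
\end{proposition}

We call $[t_j,t_{j+1}]$ a \emph{cycle}. The values of $D$ are prescribed in advance, in blocks. Let $\bar T_0=t_0$. Given $\bar T_k$, put $\ep_k=\ep(\bar T_k)$ and $a_k=\ep_k\bar T_k^{2/3}$. The $k$-th block is a list of numbers $D\in2\pi\zz$, of even length, such that:
\begin{itemize}
\item the first is $\dl\,\ep_k^{15/2}\bar T_k+O(1)$;
\item the others lie between $\bar T_k^{9/10}$ and $3\bar T_k^{9/10}$;
\item their sum, which defines $\bar T_{k+1}-\bar T_k$, is $\sqrt2\,\pi a_k^{3/2}+O(1)$.
\end{itemize}
Let $T_k$ be the exit at which the $k$-th block begins. Its index $j$ is even. By Proposition \ref{prop;cycle}(b),
\begin{equation}\label{eq;period}
T_{k+1}-T_k=\sqrt2\,\pi a_k^{3/2}\big(1+O(t^{-1/2})\big),\qquad T_k=(1+o(1))\bar T_k.
\end{equation}
Define $\eta$, $\psi$, $\ell$ by
$$R=bt^{2/3}(1+\eta),\qquad\psi=\theta-\varpi,\qquad L=\ell\,\ep^2t^{1/3}.$$
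All angles of $x$ and $X$ are lifted continuously in time. At $T_k$ set
\begin{equation}\label{eq;u45}
u^4=\tfrac4\pi(f-2\pi k),\qquad u^5=(\eta+\eta')/\ep.
\end{equation}
The state of $(x,X)$ at $T_k$ is \emph{admissible} if $u^4,u^5\in[-1,1]$ and
\begin{equation}\label{eq;adm}
|\eta|\le3\ep,\qquad\Big|\frac a{a_k}-1\Big|\le\ep_k,\qquad\psi_0\le\psi\le\frac\pi4,\qquad\Big|\ell-\frac56\sin2\psi\Big|\le\psi_0.
\end{equation}
We shall have $\psi_0<\pi/16$, so that $\psi_0/2\le\ell\le2$.

\begin{proposition}\label{prop;block}
For suitable $\dl$ and $\psi_0$, and large $t_0$, the following holds. Consider a compact continuous family of solutions with bounded total angular momentum, admissible exits at $T_k$, and admissible states of $(x,X)$ at $T_k$.
\begin{enumerate}
\item[(a)] While they are followed through the cycles of the $k$-th block, \eqref{eq;B} holds, $|\eta|\le3\ep$, and $-\dot\theta\asymp\ep^2/t$. The constants do not depend on $k$.
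\item[(b)] On the solutions that complete the block, the values \eqref{eq;u45} at $T_{k+1}$ form a test. Those that pass it have admissible states at $T_{k+1}$.
\end{enumerate}
\end{proposition}

The two propositions are proved in Sections \ref{sec;cycle} and \ref{sec;block}.

\begin{proof}[Proof of Theorem \ref{thm;spin}]
For $\lambda\in[-1,1]^5$, choose initial data at $t_0$ with $(u^1,\dots,u^5)=\lambda$, with $|s|=3$ increasing, $J<0$, and
\begin{gather*}
A^s=0,\qquad G=G_*,\qquad\varphi=\varphi_+,\qquad a=a_0,\qquad\psi=\tfrac\pi8,\qquad\ell=\tfrac56\sin\tfrac\pi4,\\
\theta=\eta=0,\qquad X\wedge\dot X=-\tfrac34L.
\end{gather*}
The remaining coordinate $h$ is determined by the total energy, through the implicit function theorem. These data are admissible and depend continuously on $\lambda$. The total angular momentum equals $m_wJ+m_sG$, so it is bounded.

Propositions \ref{prop;cycle} and \ref{prop;block} now give an infinite sequence of tests. By Lemma \ref{lem;shoot}, some solution passes all of them. It exists for all $t\ge t_0$. The mutual distances of its first four bodies are $O(|w|+|s|+r)=O(\ep t^{2/3})$. The other assertions are Proposition \ref{prop;block}(a).
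\end{proof}

\section{Proof of Proposition \ref{prop;cycle}}\label{sec;cycle}

Throughout, we work in the frame $\omega_j$. Since $D=o(r^{3/2})$, \eqref{eq;B} shows that $\log r$ and $\arg x$ change by $o(1)$ in time $4D$.

\subsection{The excursion}
Put $\rho=|s|$, and let $K$ be a large absolute constant. Follow a solution from $t_j$ until the first of these events:
\begin{enumerate}
\item[(i)] $\rho$ returns to $3$ or has a local minimum;
\item[(ii)] $\varphi=D+\varphi_*+2\dl_1$;
\item[(iii)] $\rho=KD^{2/3}$.
\end{enumerate}
Assume provisionally that $|E|\le2\dl_4$, that $A$ stays within $\dl_3$ of its initial value, and that the eccentricity $e$ of the comet lies in $[\frac12,2]$. Initially $e=1+O(\dl_4)$. By \eqref{eq;mean}, \eqref{eq;w} and \eqref{eq;energy},
\begin{equation}\label{eq;clock}
\dot\varphi=1+O(|E|+m\rho^{-3})+O(t^{-1/2}).
\end{equation}
So the excursion lasts at most $3D$. Also $\rho/r=o(1)$, and \eqref{eq;s} gives
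$$\rho^2\ddot\rho=G^2/\rho-1+O(m)+o(1),\qquad e^2=(G^2/\rho-1)^2+G^2\dot\rho^2.$$
Thus $G^2\le3\rho$, and at each time either $|\ddot\rho|\gtrsim\rho^{-2}$ or $|\dot\rho|\gtrsim\rho^{-1/2}$. Hence the critical points of $\rho$ are nondegenerate. So $\rho$ increases to at most one maximum and then decreases until we stop. It also follows that in any annulus $\rho_0\le\rho\le2\rho_0$ the curve $s$ spends time $O(\rho_0^{3/2})$. Its length there is $O(\rho_0)$, since $|\dot s|\le|\dot\rho|+|G|/\rho$.

Let $S$ be the largest value of $\rho$ so far. The perturbation in \eqref{eq;s} is $O(m\rho^{-4}+\rho r^{-3})$, and $S^3r^{-3}=o(1)$. Integrating \eqref{eq;var} over dyadic annuli, we find:
\begin{itemize}
\item on the part where $\rho\ge\rho_0$, $E$ varies by $O(m\rho_0^{-3})+o(1/S)$;
\item the axis vectors of the comet and the planet vary by $O(m)+o(1)$;
\item $|G|\lesssim1+S^{7/2}r^{-3}$, and so $|G|\lesssim1+o(\sqrt S)$.
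\end{itemize}
Since $m\ll\dl_4$, these estimates improve the provisional assumptions, which therefore hold until we stop. This proves (a) for the excursion.

At a maximum of $\rho$ we have $G^2<S$, and hence $\frac1{2S}\le-E\le\frac1S$. If we stop by (i), the time spent in $\rho\ge S/2$ is $\gtrsim S^{3/2}$, because $|\ddot\rho|\lesssim\rho^{-2}$. In this case, therefore,
\begin{equation}\label{eq;kepler}
\text{duration}\asymp S^{3/2},\qquad\int\rho^2dt\asymp S^{7/2},\qquad|E|\lesssim S^{-1}+m\rho^{-3}.
\end{equation}
We fix $K$ so large that (i) implies $S<\frac12KD^{2/3}$.

\smallskip\noindent\emph{Test 1.} Let $v^1=(\varphi-D-\varphi_*)/\dl_1$ at the stopping time if we stop by (i), and $v^1=2$ otherwise. The time of (i) is continuous in the parameter, by transversality or by nondegeneracy of the minimum. The two definitions agree when (i) and (ii) occur together. Solutions near one stopped by (iii) cannot stop by (i). So $v^1$ is continuous.

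If $u^1=1$, then $E$ stays positive, $\rho$ has no maximum, and $v^1=2$. If $u^1=-1$, then $E\le-\dl_4/2$ and $S\le2/\dl_4$. So (i) occurs after a time bounded independently of $t_0$, and $v^1<-1$. Thus $v^1$ is a test.

For solutions that pass, $S\asymp D^{2/3}\gtrsim t^{3/5}$. By \eqref{eq;clock} and \eqref{eq;kepler}, the excursion lasts $D(1+O(t^{-1/2}))$. The axis vector of the comet is $s/\rho+iG\dot s$, and
$$\int\rho^2|G||\dot s|\,dt\lesssim\big(1+o(\sqrt S)\big)S^3=o(S^{7/2}).$$
Hence
\begin{equation}\label{eq;dir}
\int\rho^2\,\big|s/\rho-e^{i\alpha(t_j)}\big|\,dt=\big(O(m)+o(1)\big)\int\rho^2dt.
\end{equation}
This gives (c), because the rest of the cycle will take a bounded time.

\smallskip\noindent\emph{Test 2.} Let $v^2=(G-G_*)/\dl_2$ at the stopping time. By \eqref{eq;torque}, \eqref{eq;s}, \eqref{eq;dir} and the definition of $\omega_j$, the change of $G$ along the excursion is
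$$\tfrac32r^{-3}\Big((-1)^j\sin(2\dl_4u^2)+O(m)+o(1)\Big)\int\rho^2dt+O(m).$$
Here $r^{-3}\int\rho^2dt\gtrsim t^{-2}D^{7/3}\gtrsim t^{1/10}$. So $u^2=\pm1$ implies $\pm(-1)^jv^2\ge1$, and $v^2$ is a test.

At a local minimum of $\rho$ one has $G^2>\rho\ge3$. Therefore the solutions that pass have stopped at an entry. There, with $\varphi$ taken modulo $2\pi$,
\begin{equation}\label{eq;entry}
\begin{gathered}
|\varphi-\varphi_*|\le\dl_1,\qquad|G-G_*|\le\dl_2,\qquad A=A(t_j)+O(\dl_4),\\
|E|+|\alpha+\tfrac\pi4|+|h+\tfrac12|=O(\dl_4).
\end{gathered}
\end{equation}

\subsection{The close encounter}
Write $o_m(1)$ for a quantity tending to $0$ as $m\to0$, with $t_0$ large in terms of $m$. Let $\xi=q_3-q_2$. Near the time of the reference collision,
\begin{equation}\label{eq;xi}
\ddot\xi=-(1+\kappa)m\,\xi/|\xi|^3+O(|\xi|),
\end{equation}
and the center of mass of the pair has bounded acceleration.

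While $|\xi|\ge\sqrt m$, the mutual attraction changes the velocities by $O(\sqrt m)$, because $|\dot\xi|$ is bounded below near the encounter. The influence of bodies $4$ and $5$ is $O(r^{-3})$. So during this time the two bodies follow Kepler orbits up to $o_m(1)$, and near the encounter $|\xi|^2$ is strictly convex. Stop at the first time near the encounter at which $|\xi|=\sqrt m$ or $\langle\xi,\dot\xi\rangle=0$. By convexity this time is continuous in the parameter. At this time define
$$B=\frac{\xi\wedge\dot\xi}m,\qquad\text{so that}\qquad mB=\beta+o_m(1).$$

\smallskip\noindent\emph{Test 3.} Let $v^1=(B-B_*)/\dl_1$. If $u^1=\pm1$, then \eqref{eq;entry} gives $\beta=\pm\dl_1\,\partial\beta/\partial\varphi+O(\dl_1^2+\dl_2)$. By Lemma \ref{lem;chain}(a), $B$ has a definite sign and $|B|\gtrsim\dl_1/m$. So $v^1$ is a test.

\smallskip
For the solutions that pass, $\beta=o_m(1)$, and we have stopped at $|\xi|=\sqrt m$. Inside this circle, $\xi$ follows a perturbed Kepler hyperbola with parameter $(1+\kappa)m$ and angular momentum $mB$, for a time $O(\sqrt m)$. By \eqref{eq;var} and \eqref{eq;xi}, its energy, angular momentum and axis vector change by $O(m)$, $O(m^{3/2})$ and $O(\sqrt m)$ respectively. Thus $|\xi|\gtrsim m$, and the speeds stay bounded. On leaving the circle, $\dot\xi$ has turned through the angle \eqref{eq;defl}, up to $o_m(1)$.

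The reference chain has no second collision. So the solution reaches an exit $t_{j+1}$ in bounded time, and $t_{j+1}$ is continuous in the parameter. The exit state differs by $o_m(1)$ from that of the limit problem with the same $(G,B,E,\alpha,A,h)$. This completes (a). Moreover $\omega_{j+1}=\omega_j+\frac\pi2+o(1)$.

\smallskip\noindent\emph{Test 4.} Let $v^1$ be given by \eqref{eq;u123} at $t_{j+1}$. We have
$$\hat E=(B-B_*)\,\partial\hat E/\partial B+O(\dl_1^2+\dl_2).$$
By Lemma \ref{lem;chain}(b), $v^1$ is a test.

\smallskip\noindent\emph{Test 5.} Let $v^2$ be given by \eqref{eq;u123} at $t_{j+1}$. Now $|\hat E|\le\dl_4$. By Lemma \ref{lem;chain}(b), we may use $(G,\hat E)$ as variables in place of $(G,B)$, and there is a constant $c\ne0$ with
$$\hat\alpha-\tfrac\pi4=c\,(G-G_*)+O(\dl_2^2+\dl_3).$$
Since $u^2=(G-G_*)/\dl_2$ at this stage, $v^2$ is a test.

\smallskip\noindent\emph{Test 6.} Let $v^3$ be given by \eqref{eq;u123} at $t_{j+1}$. Now $\hat E$ and $\hat\alpha-\frac\pi4$ are both $O(\dl_4)$. By Lemma \ref{lem;chain}(b) and \eqref{eq;entry}, the axis vector of the planet at $t_{j+1}$, in the frame $\omega_{j+1}$, is
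$$\Psi(A(t_j))+O(\dl_4)=A_*+D\Psi(A_*)\big(A(t_j)-A_*\big)+O(\dl_3^2+\dl_4).$$
By Lemma \ref{lem;chain}(c), $v^3$ is a test and $|A^s|\le\dl_3$ again.

\smallskip
At $t_{j+1}$ the values of $G$, $J$ and $\varphi$ are within $O(\dl_1)$ of those of the reference chain. So the exit is admissible, which proves (b). \qed

\section{Proof of Proposition \ref{prop;block}}\label{sec;block}

Write $T=T_k$, and let $T^+$ be the end of the first cycle of the block. The block lasts $O(\ep^{3/2}T)$, so $t$ and $\ep$ are constant on it up to factors $1+o(1)$. Let $F=\ddot x+2x/r^3$.

\subsection{A priori bounds}
Assume provisionally that $a$ and $L$ stay within a factor $2$ of their values at $T$, that $|\eta|\le4\ep$, and that $|\eta+\eta'|\le2\ep$. Assume also $|X\wedge\dot X|\le t^{1/3}$. Then
\begin{equation}\label{eq;scales}
a\asymp\ep t^{2/3},\qquad L\asymp\ep^2t^{1/3},\qquad L^2/4\le r\le2a,
\end{equation}
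and the eccentricity of $x$ is $1-O(\ep^3)$. So \eqref{eq;B} holds and Proposition \ref{prop;cycle}(a) applies. We show that all these assumptions improve.

\emph{Body $5$.} We have $|G|\lesssim1+\ep^{11/2}t^{1/3}=o(L)$. Conservation of $m_wJ+m_sG+\frac12L+\frac23X\wedge\dot X$ gives $X\wedge\dot X=-(\frac34+o(1))L$. Hence
\begin{equation}\label{eq;theta}
\dot\theta=-\Big(\frac{3}{4b^2}+o(1)\Big)\frac{\ell\,\ep^2}t.
\end{equation}
Since $b^3=27/2$, the radial part of \eqref{eq;X} reads $\eta''+\frac13\eta'-\frac23\eta=O(\ep^2)$. With $u^5=(\eta+\eta')/\ep$ at all times, this becomes
\begin{equation}\label{eq;u5}
(u^5)'=\big(\tfrac23+o(1)\big)u^5+O(\ep),\qquad(\eta/\ep)'=-(1+o(1))\,\eta/\ep+u^5.
\end{equation}
The block has length $o(1)$ in $\tau$. So $|u^5|\le1+o(1)$, and $|\eta|\le3\ep$ persists.

\emph{Body $4$, first cycle.} At $T$ we have $|f-2\pi k|\le\pi/4$, so $r\asymp L^2$. The cycle lasts $O(\ep^{3/2}L^3)$, and $|F|\lesssim\ep^2r^{-2}$ during it. Hence $x$ and $\dot x$ change by $o(1)$ relative to their sizes, and $\int|F|\,dt\lesssim\ep^{7/2}/L$. By \eqref{eq;var}, $\log a$ changes by $O(\ep^{1/2})$, while $\log L$ and the axis vector change by $O(\ep^{7/2})$.

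\emph{Body $4$, later cycles.} Here $|s|\lesssim t^{3/5}$. So $|F_0|\lesssim t^{6/5}r^{-4}\lesssim\ep rR^{-3}$, because $r^5\gtrsim\ep^{20}t^{10/3}$. Thus
\begin{equation}\label{eq;F}
F=\cT_Xx+O(\ep rR^{-3})\qquad\text{after }T^+.
\end{equation}
By \eqref{eq;mean}, $\dot M=\sqrt2\,a^{-3/2}(1+O(\ep^3))$. So $x$ makes a bounded number of revolutions, and $\int|\dot x|\,dt\lesssim a$. By \eqref{eq;var}, $\log a$ and the axis vector vary by $O(\ep^3)$, and $\log L$ varies by $O(\ep^{3/2})$.

The provisional assumptions therefore hold throughout. Together with \eqref{eq;theta}, this proves (a).

\subsection{The impulse}
From now on the solution completes the block. The index of the exit $T$ is even, so the comet's first excursion is nearly perpendicular to $x$. By \eqref{eq;F0} and Proposition \ref{prop;cycle}(c),
$$\int_T^{T^+}F\,dt=I\Big(\frac xr+O(\dl_4)\Big),\qquad\int_T^{T^+}|F|\,dt\lesssim I,\qquad I=\frac{3m_s}{r^4}\int_T^{T^+}|s|^2dt,$$
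where $x$ and $r$ are evaluated at $T$. Moreover
\begin{equation}\label{eq;I}
LI\asymp\dl^{7/3}\ell^{-7}\ep^{7/2},
\end{equation}
with constants depending only on $m$. By \eqref{eq;var}, with $f=f(T)$, the changes over the first cycle are
\begin{equation}\label{eq;kick}
\Delta\log a=\frac{2aI}L\big(\sin f+O(\dl_4)\big),\qquad\Delta\varpi=-\frac{LI}2\big(\cos f+O(\dl_4)\big).
\end{equation}
Note that $aI/L\asymp\ep^{1/2}$.

\subsection{The test}
If $u^5(T)=\pm1$, then $\pm u^5(T_{k+1})\ge1$ by \eqref{eq;u5}.

Next, $|f-2\pi k|\le\pi/3$ implies $|M-2\pi k|\lesssim(L^2/a)^{3/2}\asymp\ep^{9/2}$, and this applies at $T^+$. Integrating $\dot M$ and using \eqref{eq;period}, we get
\begin{equation}\label{eq;timing}
M(T_{k+1})-2\pi(k+1)=2\pi\Big(\big(a_k/a(T^+)\big)^{3/2}-1\Big)+O(\ep^3).
\end{equation}
If $u^4(T)=\pm1$, then \eqref{eq;adm} and \eqref{eq;kick} give $\pm\log(a(T^+)/a_k)\gtrsim\ep^{1/2}$. The left side of \eqref{eq;timing} then has sign $\mp$ and size $\gtrsim\ep^{1/2}$, so $\mp u^4(T_{k+1})\ge1$. Thus \eqref{eq;u45} is a test.

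Suppose it is passed. Then the left side of \eqref{eq;timing} is $O(\ep^{9/2})$, so $a(T_{k+1})=a_k(1+O(\ep^3))$. Since $a_{k+1}=a_k(1+O(\ep^{3/2}))$, the second condition in \eqref{eq;adm} holds at $T_{k+1}$. The first was proved in (a).

\subsection{The angular momentum and the axis}
It remains to control $\ell$ and $\psi$. Put $\Delta\tau=(T_{k+1}-T)/T=(\sqrt2\,\pi+o(1))\ep^{3/2}$. During the block, $\psi$ varies by $O(\ep^3)$ and $\log R$ by $O(\ep)$. Also $|\sin f|\lesssim L|\dot r|\lesssim Lr^{-1/2}$, so $r^2|\sin f|\lesssim\ep^{3/2}a^2$. By \eqref{eq;torque} and \eqref{eq;F}, after $T^+$,
\begin{equation}\label{eq;Ldot}
\dot L=\tfrac32R^{-3}r^2\sin2(\psi-f)+O(\ep a^2R^{-3})=\zeta r^2+O(\ep a^2R^{-3}),
\end{equation}
where the constant $\zeta$ is the value of $\frac32R^{-3}\sin2\psi$ at $T$.

The mean anomaly increases by $2\pi+o(1)$, so the time average of $r^2$ is $(\frac52+o(1))a^2$. Using $R^3=(\frac{27}2+o(1))t^2$, we find that over the block
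\begin{equation}\label{eq;ell}
\Delta\ell=\Delta\tau\Big(\tfrac5{18}\sin2\psi-\tfrac13\ell+o(1)\Big).
\end{equation}
Since $\Delta\psi=o(\Delta\tau)$, the quantity $\ell-\frac56\sin2\psi$ is multiplied by $1-\frac13\Delta\tau$, up to an error $o(\Delta\tau)$. So the last condition in \eqref{eq;adm} is preserved.

For $\psi$ we need a cancellation. From $T^+$ to $T_{k+1}$, the axis vector of $x$ changes by $\frac i2\int(\dot L\dot x+LF)\,dt$. We have $\int L|F|\,dt\lesssim La^{5/2}R^{-3}\asymp\ep^{9/2}$. The error term in \eqref{eq;Ldot} contributes $O(\ep a^3R^{-3})=O(\ep^4)$. For the main term, use the identity
$$r^2\dot x=\frac13\frac d{dt}(r^2x)+\frac{2i}3Lx.$$
At both endpoints $r\asymp L^2$, so $\zeta\int r^2\dot x\,dt=O(\ep^{12}+\ep^{9/2})$. Hence $\varpi$ changes by only $O(\ep^4)=o(\ep^2\Delta\tau)$ after the first cycle. Combining this with \eqref{eq;theta}, \eqref{eq;I} and \eqref{eq;kick}, we obtain
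\begin{equation}\label{eq;psi}
\Delta\psi=\ep^2\Delta\tau\Big(\Theta\,\dl^{7/3}\ell^{-7}-\frac{3\ell}{4b^2}+o(1)\Big),\qquad C_0^{-1}\le\Theta\le C_0,
\end{equation}
where $C_0$ depends only on $m$.

Choose $\dl$ so small that $C_0\dl^{7/3}\ell^{-7}<3\ell/(8b^2)$ for $\ell\ge\frac12$. Then choose $\psi_0<\pi/16$ so small that $C_0^{-1}\dl^{7/3}\ell^{-7}>3\ell/(2b^2)$ for $0<\ell\le5\psi_0$. If $\psi\ge\pi/6$ at $T$, then $\ell\ge\frac12$ by \eqref{eq;adm}, and so $\Delta\psi<0$. If $\psi\le2\psi_0$, then $\ell\le5\psi_0$, and so $\Delta\psi>0$. In all cases $\Delta\psi=o(1)$. Therefore $\psi_0\le\psi\le\pi/4$ at $T_{k+1}$, and the state there is admissible. \qed

\end{document}
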